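\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\begin{frontmatter}

\title{Exact dephasing law for the coherent backscattering of weakly interacting Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a weakly interacting Bose gas is launched in a random potential, collisions erode its coherent backscattering peak. The kinetic equations for this process have so far been solved numerically, and the loss of contrast has been fitted by an exponential. We solve them in the limit of weak disorder and prove that the contrast is instead $(1+e^{-\Gamma t})/2$, with a rate $\Gamma$ that contains no free parameter. Half of the contrast thus survives for times much longer than $1/\Gamma$. In two dimensions, $\Gamma$ exceeds the nominal collision rate by a logarithm of the mean free path. The same law holds in three dimensions, without the logarithm. If the initial energy distribution has a finite variance, the plateau gives way to a $1/t$ decay.
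\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Dephasing in disordered conductors}

Weak localization requires that a multiple scattering path and its reversed partner see the same environment. In a metal, the fluctuating field of the other electrons spoils this condition after a time $\tau_\phi$ \cite{AAK82}, which can be read off from the magnetoresistance \cite{Bergmann84}. The electrons responsible for the fluctuations are in equilibrium, so the bath does not evolve while it destroys the interference.

\subsection{Backscattering of interacting matter waves}

Cold atoms give access to a different situation. A gas launched with momentum $\bk_0$ in a random potential spreads over a diffusive ring in momentum space, and a coherent backscattering (CBS) peak of equal height grows on top of the ring at $-\bk_0$ \cite{Cherroret12,Jendrzejewski12}. With interactions, the gas is its own bath, and this bath is far from equilibrium.

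The effect of interactions on CBS was first studied for stationary beams \cite{Hartung08,Geiger13}. For the quench considered here, a kinetic equation for the ring was obtained in \cite{Schwiete13,Cherroret15}, and the broadening of the ring at short times was discussed in \cite{Scoquart21}. Scoquart, Wellens, Delande and Cherroret derived a second kinetic equation for the peak \cite{Scoquart20}. They solved the pair numerically and found that the contrast initially relaxes like $e^{-t/\tau_\phi}$. The review \cite{Review21} reports this empirical law, with a rate $5(g\rho_0)^2/\eps_0$, and notes that no analytical solution is apparent at finite time. Here $g\rho_0$ is the interaction energy and $\eps_0=k_0^2/2m$. To our knowledge, this is still the best available description.

In this article we solve the two equations at weak disorder, the regime for which they were derived, and find that the exponential law does not hold. The equations and the result are stated in Sec.~\ref{sec:kin}. In Sec.~\ref{sec:ring} we obtain the solution for a narrow ring and explain its origin. Sec.~\ref{sec:proof} proves that it approximates the full equations, with a bound on the error. Sec.~\ref{sec:other} treats three dimensions and other initial energy distributions.

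Two of our tools are classical. Narrow-band limits of four-wave kinetic equations go back to work on ocean waves \cite{LH76}, and the Fourier transformation of a collision integral with constant kernel is Bobylev's method for Maxwell molecules \cite{Bobylev75}. General existence theories for the wave kinetic equation are given in \cite{EV15,GIT20}. We need bounds that are uniform in the width of the ring, and derive them below.

\section{Kinetic description of coherent backscattering}
\label{sec:kin}

\subsection{Diffuson and Cooperon equations}

Consider a two-dimensional gas in an uncorrelated random potential with mean free path $\ell$, and set $\hbar=1$. We use the theory of \cite{Scoquart20,Review21} in the Born approximation, where energies are positive and the density of states is $\nu=m/2\pi$. We define
\begin{equation}
\delta=\frac{1}{k_0\ell},\qquad \Lambda=\ln\frac{2}{\delta},\qquad t_0=\frac{\pi\eps_0}{4(g\rho_0)^2}.
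\end{equation}
Up to a numerical factor, $t_0$ is the collision time of \cite{Review21}. We measure energies in units of $\eps_0$, and times in units of $t_0$ unless $t_0$ is displayed. The energy distributions $p=\eps_0\nu f$ of the ring and $p^C=\eps_0\nu f^C$ of the peak then obey
\begin{equation}
\label{kin}
\partial_tp=\eta-\gamma p,\qquad \partial_tp^C=-\gamma p^C,
\end{equation}
\begin{equation}
\label{rates}
\eta=\iint d\eps_1d\eps_2\,w\,p_1p_2p_3,\qquad
\gamma=\iint d\eps_1d\eps_2\,w\,(p_1p_3+p_2p_3-p_1p_2),
\end{equation}
where $p_i=p(\eps_i,t)$ and $\eps_3=\eps_1+\eps_2-\eps$. The kernel vanishes unless all four energies are positive, and otherwise equals
\begin{equation}
\label{kernel}
w=\frac{1}{\sqrt{\eps_1\eps_2}+\sqrt{\eps\eps_3}}\,
K\!\left(\frac{2(\eps\eps_1\eps_2\eps_3)^{1/4}}{\sqrt{\eps_1\eps_2}+\sqrt{\eps\eps_3}}\right),
\end{equation}
with $K(k)$ the complete elliptic integral of modulus $k$.

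Write $x=\eps-1$ and $x_i=\eps_i-1$. Initially, both distributions are equal to the spectral function
\begin{equation}
A(x)=\frac{1}{\pi}\frac{\delta}{x^2+\delta^2},
\end{equation}
restricted to $\eps>0$ and normalized to one. They are extended by zero to $\eps<0$. The heights of the ring and of the peak are $n^D\propto\int Ap\,d\eps$ and $n^C\propto\int Ap^C\,d\eps$, with the same prefactor. The contrast is $\CC=n^C/n^D$.

\subsection{Dephasing law}

Our main result is the following.

\emph{There is a constant $c>0$ such that, for all sufficiently small $\delta$, Eqs.~(\ref{kin}) have a unique solution with $(1+\eps^2)p$ bounded on $0\le t\le ct_0$. Uniformly on this interval,}
\begin{equation}
\label{law}
\boxed{\;\CC(t)=\frac{1+e^{-\Gamma t}}{2}+O\!\left(\frac{\ln^2\Lambda}{\Lambda}\right),\qquad
\Gamma=\frac{\Lambda}{t_0}=\frac{4}{\pi}\frac{(g\rho_0)^2}{\eps_0}\ln(2k_0\ell).\;}
\end{equation}

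Since $\Gamma t_0=\Lambda$ diverges at weak disorder, the interval contains both the initial decay and a long plateau at $\CC=1/2$. No exponential $e^{-t/\tau_\phi}$ approximates this curve, whatever the choice of $\tau_\phi$. The proof also gives the two heights for $\Gamma t\le2\ln\Lambda$, with a relative error $O(\ln^2\Lambda/\Lambda)$:
\begin{equation}
\label{heights}
\frac{n^C(t)}{n^C(0)}\simeq e^{-\Gamma t},\qquad
\frac{n^D(t)}{n^D(0)}\simeq\frac{2}{1+e^{\Gamma t}}.
\end{equation}

\section{Dynamics of a narrow ring}
\label{sec:ring}

This section makes two approximations, both of which are justified in Sec.~\ref{sec:proof}.

\subsection{Collisions as jumps in energy}

Introduce the energy transfers
\begin{equation}
a=\eps_1-\eps=\eps_3-\eps_2,\qquad b=\eps_2-\eps=\eps_3-\eps_1,
\end{equation}
which satisfy $\eps_1\eps_2-\eps\eps_3=ab$. Landen's identity $K(2\sqrt k/(1+k))=(1+k)K(k)$ turns Eq.~(\ref{kernel}) into
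\begin{equation}
\label{landen}
w=\frac{K(k)}{\sqrt M},\qquad M=\max(\eps_1\eps_2,\eps\eps_3),\qquad k'^2\equiv1-k^2=\frac{|ab|}{M}.
\end{equation}
For $0<k'\le1$, one has $K\le\pi/2k'$ and $K=\ln(4/k')[1+O(k'^2)]$ \cite{DLMF}. When all energies are close to $1$, the kernel is therefore close to
\begin{equation}
\bar w=\tfrac12[\lambda(a)+\lambda(b)],\qquad \lambda(a)=\max\{\ln(4/|a|),0\}.
\end{equation}

The first approximation is to replace $w$ by $\bar w$ on the whole real line. The integrands in Eq.~(\ref{rates}) are symmetric under $a\leftrightarrow b$, so $\bar w$ may in turn be replaced by $\lambda(a)$. The integral over $b$ then gives
\begin{equation}
\label{jump}
\bar\eta=\int\lambda(a)R(a)\,p(x+a)\,da,\qquad
\bar\gamma=\int\lambda(a)R(a)\,da,\qquad
R(a)=\int p(x)p(x+a)\,dx .
\end{equation}
In $\bar\gamma$, the terms $p_1p_3$ and $-p_1p_2$ have cancelled, because $\int p=1$. Thus an atom jumps in energy by $a$ at the rate $\lambda(a)R(a)$, where $R$ is the autocorrelation of the energy distribution itself. The Cooperon describes the atoms that have not yet jumped.

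\subsection{Exact solution}

Typical jumps are of order $\delta$, and the second approximation is to replace $\lambda(a)$ by $\Lambda$. Set $\theta=\Gamma t$ and $F(u,t)=\int p\,e^{iux/\delta}dx$. The transform of $R$ is $|F|^2$, so that Eqs.~(\ref{kin}) become
\begin{equation}
\label{bern}
\partial_\theta F=(|F|^2-1)F,\qquad \partial_\theta p^C=-p^C .
\end{equation}
The first equation states that $|F|^{-2}-1$ grows like $e^{2\theta}$ at constant phase. For $F(u,0)=e^{-|u|}$, its solution is
\begin{equation}
\label{Fstar}
F_*(u,\theta)=\big[1+(e^{2|u|}-1)e^{2\theta}\big]^{-1/2}.
\end{equation}
Parseval's identity and the substitution $z=e^{-2u}$ give
\begin{equation}
\label{ringint}
\frac{n^D(t)}{n^D(0)}=2\int_0^\infty e^{-u}F_*\,du=\int_0^1\frac{dz}{\sqrt{z+(1-z)e^{2\theta}}}=\frac{2}{1+e^{\theta}}.
\end{equation}
Together with $n^C(t)/n^C(0)=e^{-\theta}$, this yields $\CC=(1+e^{-\theta})/2$.

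The plateau has a simple origin. At first, a collision usually leaves the atom within the spectral line $A$, so the atom is lost for the peak but still contributes to the height of the ring. However, Eq.~(\ref{Fstar}) shows that the width of the distribution, and with it the size of the jumps, grows like $\delta e^{2\theta}$. Later collisions eject the atom from the line altogether. They deplete the peak and the ring at the same rate, and the ratio stops evolving.

\section{Control of the weak-disorder limit}
\label{sec:proof}

We now prove Eq.~(\ref{law}). There are two difficulties. The kernel is much more singular near $\eps=0$ than on the ring, and the exponential broadening amplifies errors. Below, $X\lesssim Y$ and $X=O(Y)$ involve constants independent of $\delta$, of time and of $u$, and $\delta$ is sufficiently small.

\subsection{Collision kernel}

Call an energy \emph{slow} if it lies in $(0,1/4)$. Call a collision \emph{singular} if each of the pairs $(\eps_1,\eps_2)$ and $(\eps,\eps_3)$ contains a slow energy, and \emph{regular} otherwise. Regular collisions have $M\ge1/16$. Eq.~(\ref{landen}) gives
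\begin{align}
w&\lesssim|ab|^{-1/2}&&\text{always},\label{k1}\\
w&\lesssim1+\bar w&&\text{for regular collisions},\label{k2}\\
|w-\bar w|&\lesssim\delta^{1/2}(1+\bar w)&&\text{if }|x_1|,|x_2|,|x_3|\le\delta^{1/2}.\label{k3}
\end{align}
Both kernels are invariant under $\eps_1\leftrightarrow\eps_2$, under $\eps\leftrightarrow\eps_3$, and under exchange of the two pairs.

We shall often fix one of the four energies and integrate over two others, $\eps_i$ and $\eps_j$. The Jacobian is one. The transfers $a$ and $b$ are differences of these three energies, and the two integrals can be done in succession. At fixed $\eps$, for instance, $p_1p_3$ is integrated first over $\eps_3$, which enters only $b=\eps_3-\eps_1$, and then over $\eps_1$, with $a=\eps_1-\eps$.

Let $\|p\|=\sup(1+\eps^2)|p|$. By Eq.~(\ref{k1}), $\iint w|p_ip_j|\lesssim\|p\|^2$. In the gain term $\eta$, one of $\eps_1,\eps_2$ is at least $\eps/2$. Hence $\eta-\gamma p$ is a bounded cubic map for this norm, and Picard iteration gives a unique solution as long as $\|p\|$ stays finite. Iterating the integral form of Eq.~(\ref{kin}), with integrating factor $e^{\int\gamma dt}$, shows that $0\le p^C\le p$. The symmetries of $w$ give $\int p=1$.

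\subsection{Tails of the energy distribution}
\label{sec:tails}

Let $h(\eps)=\delta/(x^2+\delta^2)$ for $\eps\ge1/4$, and $h(\eps)=h(1/4)$ for slow energies. Suppose that
\begin{equation}
\label{hyp}
p\le Nh,\qquad 1\le N\le\delta^{-1/10}.
\end{equation}
Then $p\le N/\delta$ everywhere, $p\lesssim N\delta$ at slow energies, and the mass at $|x|>s$ is $\lesssim N\delta/s$. It follows that, uniformly in $y$,
\begin{equation}
\label{one}
\int\lambda(y-\eps)\,p\,d\eps\lesssim\Lambda,\qquad
\int\frac{p\,d\eps}{|y-\eps|^{1/2}}\lesssim\sqrt{\frac N\delta},\qquad
\int_0^{1/4}\!\frac{p\,d\eps}{|y-\eps|^{1/2}}\lesssim N\delta .
\end{equation}
The first two bounds are obtained by splitting the integrals at $|y-\eps|=\delta^2$ and $\delta/N$, respectively. Successive integration now gives, with any one energy fixed,
\begin{equation}
\label{two}
\iint(1+\bar w)\,p_ip_j\lesssim\Lambda,\qquad
\iint_{\eps_i\ \text{slow}}w\,p_ip_j\lesssim\delta^{1/2}N^{3/2}\le\delta^{7/20}.
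\end{equation}

We use these estimates to bound $\partial_tp$ from above. Since $x=x_1+x_2-x_3$, in every collision some index $k$ has $|x_k|\ge|x|/3$, and hence $p_k\lesssim Nh(\eps)$.

For regular collisions, discard the negative terms. In $pp_1p_2$, bound $p$ by $Nh$. In $p_1p_2p_3$, bound the factor $p_k$. Eqs.~(\ref{k2}) and (\ref{two}) show that the contribution is $\lesssim\Lambda Nh$.

For singular collisions, we may take $\eps_2\le\eps_1$ by symmetry, so that $\eps_2$ is slow. The term $pp_1p_2$ contributes $\lesssim Nh$ by the second bound in Eq.~(\ref{two}). For the other gain term there are two cases.
\begin{itemize}
\item If $\eps\ge1/4$, then $\eps_3$ is slow too. After bounding $p_k$ in $p_1p_2p_3$, the remaining pair contains a slow energy, and the contribution is again $\lesssim Nh$.
\item If $\eps<1/4$, then $p_2\le Nh(\eps_2)=Nh(\eps)$. We keep one loss term and use $p_1p_2p_3-pp_1p_3\le p_1p_3(Nh-p)$.
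\end{itemize}
Altogether, for an absolute constant $c_0$,
\begin{equation}
\partial_tp\le\gamma_s\,(Nh-p)+c_0\Lambda Nh,
\end{equation}
where $\gamma_s(\eps,t)\ge0$ is bounded at fixed $\delta$.

Choose $N=e^{2c_0\theta}$, with $\theta=\Lambda t$. Then $\partial_t(Nh-p)\ge-\gamma_s(Nh-p)$. Initially $Nh-p\ge h/2$, so this difference stays above a positive multiple of $h$. By continuity, the solution exists and satisfies Eq.~(\ref{hyp}) for all $t\le c$, provided that $c\le1$ is small enough to ensure $N\le\delta^{-1/10}$.

\subsection{Reduction to the jump process}

The error made in replacing $w$ by $\bar w$ is measured by
\begin{equation}
\Delta=\iiint|w-\bar w|\,p_1p_2p_3\,d\eps_1d\eps_2d\eps_3 .
\end{equation}
The region where all $|x_i|\le\delta^{1/2}$ contributes $\lesssim\Lambda\delta^{1/2}$, by Eqs.~(\ref{k3}) and (\ref{two}). If some $|x_i|>\delta^{1/2}$, we fix that energy and integrate over the other two. The kernel $\bar w$ and the regular part of $w$ then contribute $\lesssim\Lambda N\delta^{1/2}$. In the singular part of $w$, one of $\eps_1,\eps_2$ is slow, and fixing $\eps_3$ gives $\lesssim\delta^{7/20}$. Thus $\Delta\lesssim\delta^{1/3}$.

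By the symmetries of the kernels, each of the four terms of the collision integral has an $L^1$ error of at most $\Delta$. Since $p^C\le p$, we obtain
\begin{equation}
\label{red}
\partial_tp=\bar\eta-\bar\gamma p+r,\qquad
\partial_tp^C=-\bar\gamma p^C+r^C,\qquad
\|r\|_1+\|r^C\|_1\lesssim\delta^{1/3}.
\end{equation}

Let $\bar p$ solve the \emph{linear} equation
\begin{equation}
\label{lin}
\partial_t\bar p=\int\lambda(a)R(a,t)\,[\bar p(x+a)-\bar p(x)]\,da,\qquad \bar p(x,0)=A(x),
\end{equation}
in which $R$ is built from the exact solution $p$. This Markov evolution is a contraction in $L^1$ and in $L^\infty$. With $S=\int_0^t\bar\gamma\,dt'$, Duhamel's formula gives
\begin{equation}
\label{L1}
\|p-\bar p\|_1+\|p^C-e^{-S}A\|_1\lesssim\delta^{1/3}.
\end{equation}
Because $R$ is even, the Fourier transform of $\bar p$ is real and positive:
\begin{equation}
E(u,t)=\exp\Big(-|u|-\int_0^t\Psi\,dt'\Big),\qquad
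\Psi=\int\lambda(a)R(a)\Big[1-\cos\frac{ua}{\delta}\Big]da\ge0 .
\end{equation}
We define
\begin{equation}
\label{I}
I(t)=2\pi\delta\,e^S\!\int A\bar p\,dx=2e^S\!\int_0^\infty e^{-u}E\,du .
\end{equation}
It satisfies $I(0)=1$ and, by Eq.~(\ref{lin}),
\begin{equation}
\label{Idot}
\frac{dI}{dt}=2\pi\delta\,e^S\!\int\lambda(a)R(a)\,(A*\bar p)(a)\,da\ge0 .
\end{equation}
As $A\le1/\pi\delta$, Eq.~(\ref{L1}) implies
\begin{equation}
\label{obs}
2\pi\delta\!\int\! Ap=e^{-S}I+O(\delta^{1/3}),\qquad
2\pi\delta\!\int\! Ap^C=e^{-S}+O(\delta^{1/3}).
\end{equation}
It remains to determine $S$ and $I$.

\subsection{Logarithmic rate}

The probability density $R$ is bounded by $N/\delta$, and its mass at $|a|>H\delta$ is $\lesssim N/H$. Moreover $|\lambda(a)-\Lambda|\le|\ln(|a|/2\delta)|$. Take $0<v\le1$ and $H=(2N/v)^2$.

The ranges $|a|<\delta/H$ and $|a|>H\delta$ contribute $\lesssim(N/H)\ln H\lesssim v$ to $\int|\lambda-\Lambda|R$. For the second range, this follows by summing over dyadic intervals. In between, $|\lambda-\Lambda|\le\ln2H\lesssim1+\theta+\ln(1/v)$. Hence, for any function $0\le\phi\le2$,
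\begin{equation}
\label{logest}
\int\lambda R\phi=\Big[\Lambda+O\Big(1+\theta+\ln\frac1v\Big)\Big]\int R\phi+O(v).
\end{equation}

The choice $\phi=1$, $v=1$ gives $\bar\gamma=\Lambda+O(1+\theta)$. Next take $\phi=1-\cos(ua/\delta)$ and $v=\min(u,1)$, for $u\ge\delta^\kappa$ with $0<\kappa\le1/10$. By Eq.~(\ref{L1}), $\int R\phi=1-E^2+O(\delta^{1/3})$, and we also have $1-E^2\ge1-e^{-2u}\ge v/2$. The additive errors can therefore be absorbed:
\begin{equation}
\Psi=(1-E^2)\big[\Lambda+O(1+\theta+\ln(1/v))\big].
\end{equation}
Since $\partial_t\ln(E^{-2}-1)=2\Psi/(1-E^2)$, integration over time yields
\begin{align}
S&=\theta\Big[1+O\Big(\frac{1+\theta}{\Lambda}\Big)\Big],\label{S}\\
\ln\frac{E^{-2}-1}{e^{2u}-1}&=2\theta\Big[1+O\Big(\frac{1+\theta+\ln(1/v)}{\Lambda}\Big)\Big],\qquad u\ge\delta^\kappa.\label{E}
\end{align}

The implicit constants do not depend on $\kappa$ or $c$, while $\theta\le c\Lambda$ and $\ln(1/v)\le\kappa\Lambda$. We fix $\kappa$, and then $c$, so small that both square brackets lie in $[0.9,1.1]$ and $e^{2\theta}\le\delta^{-\kappa}$ for $t\le c$. In particular $e^S\le\delta^{-1/10}$, and Eq.~(\ref{obs}) with $I\ge1$ gives
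\begin{equation}
\label{CI}
\CC=1/I+O(\delta^{1/5}).
\end{equation}

\subsection{Initial decay and plateau}

Suppose first that $\theta\le2\ln\Lambda$. For $u\ge\Lambda^{-3}$, Eqs.~(\ref{S}) and (\ref{E}) show that $e^SE$ equals $e^\theta F_*$ up to a relative error $O(\ln^2\Lambda/\Lambda)$. Both functions are $\lesssim\Lambda^2$, so the range $u<\Lambda^{-3}$ contributes only $O(1/\Lambda)$ to Eq.~(\ref{I}). By Eq.~(\ref{ringint}),
\begin{equation}
\label{Ires}
I=\frac{2}{1+e^{-\theta}}+O\!\left(\frac{\ln^2\Lambda}{\Lambda}\right).
\end{equation}
Combined with Eqs.~(\ref{obs}) and (\ref{S}), this proves Eq.~(\ref{heights}).

At later times we show that $I$ no longer moves. Let $y=e^{-1.8\theta}$, so that $y\ge\delta^\kappa$. We use $E\le1$ for $u<y$. For $u\ge y$, Eq.~(\ref{E}) gives $E^2\le y/(e^{2u}-1)$. The function $\bar R=\bar p*\bar p$ therefore obeys
\begin{equation}
\label{Rbar}
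\bar R\le\bar R(0)=\frac{1}{\pi\delta}\int_0^\infty E^2du\lesssim\frac{(1+\theta)e^{-1.8\theta}}{\delta}.
\end{equation}

By Eq.~(\ref{L1}), $\|R-\bar R\|_1\lesssim\delta^{1/3}$. Both functions are at most $N/\delta$, so splitting at $|a|=\delta^2$ gives $\int\lambda|R-\bar R|\lesssim\Lambda\delta^{1/3}$. Similarly, $A*\bar p$ is a probability density bounded by $1/\pi\delta$, so that $\int\lambda\,(A*\bar p)\lesssim\Lambda$. Inserting $R\le\bar R(0)+|R-\bar R|$ and $S\le1.1\theta$ into Eq.~(\ref{Idot}), we find
\begin{equation}
0\le\frac{dI}{d\theta}\lesssim(1+\theta)e^{-0.7\theta}+\delta^{1/5}.
\end{equation}

The total increase of $I$ between $\theta=2\ln\Lambda$ and $\theta=c\Lambda$ is thus $O(1/\Lambda)$. The same is true of $2/(1+e^{-\theta})$. Eq.~(\ref{Ires}) therefore holds on the whole interval $t\le c$, and Eq.~(\ref{CI}) completes the proof of Eq.~(\ref{law}).

\subsection{Initial slope}

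At $t=0$, the second approximation of Sec.~\ref{sec:ring} can be avoided. Up to $O(\delta)$ in $L^1$, $R$ is then the Lorentzian $R_0=A*A$ of half-width $2\delta$. We have
\begin{equation}
\int\lambda R_0=\Lambda+O(\delta\Lambda),\qquad
\frac{1}{R_0(0)}\int\lambda R_0^2=\frac{\Lambda+1}{2}+O(\delta\Lambda),
\end{equation}
where we used $\int_0^\infty(1+z^2)^{-2}\ln z\,dz=-\pi/4$. By Eq.~(\ref{red}), the peak and the ring start to decay at the rates $\Lambda$ and $(\Lambda-1)/2$, up to $O(\delta^{1/3})$. Restoring units,
\begin{equation}
\label{slope}
-\frac{d\CC}{dt}\Big|_{t=0}=\frac{2}{\pi}\frac{(g\rho_0)^2}{\eps_0}\Big[1+\ln(2k_0\ell)+O(\delta^{1/3})\Big].
\end{equation}

The coefficient of an exponential fit is thus not a pure number. At $k_0\ell\simeq20$, the value simulated in \cite{Review21}, the explicit terms of Eq.~(\ref{slope}) give $3.0\,(g\rho_0)^2/\eps_0$. This is of the same order as the rate found there from the Gross--Pitaevskii equation, to which the kinetic curves were matched by adjusting $g$. Since $\Lambda$ is only about $3.7$ in that case, a clean plateau is not expected in those data.

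\section{Other configurations}
\label{sec:other}

\subsection{Three dimensions}

In three dimensions, the angular average of the collision integral gives Eqs.~(\ref{kin}) and (\ref{rates}) with the standard kernel \cite{EV15}
\begin{equation}
w=\frac{\min(\sqrt\eps,\sqrt{\eps_1},\sqrt{\eps_2},\sqrt{\eps_3})}{\sqrt\eps}\le1 .
\end{equation}
Here $p=\eps_0\nu_{\eps_0}f$. The prefactor $m^3(g\rho_0)^2/2\pi^3$ of the collision integral and the density of states $\nu_{\eps_0}=mk_0/2\pi^2$ fix the unit of time to $1/\Gamma_3$, with $\Gamma_3=\pi(g\rho_0)^2/\eps_0$. The initial condition is $p(\eps,0)=\delta/[\pi(x^2+\delta^2\eps)]$. The conserved norm is $\int\!\sqrt\eps\,p=1$, and the heights are computed with the weight $\sqrt\eps\,p(\eps,0)$ in place of $A$.

We claim that, for some $c'>0$,
\begin{equation}
\label{law3}
\CC(t)=\frac{1+e^{-\Gamma_3t}}{2}+O\big((k_0\ell)^{-1/2}\big),\qquad \Gamma_3t\le c'\ln(k_0\ell).
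\end{equation}

Set $\theta=\Gamma_3t$. Under Eq.~(\ref{hyp}), $\int|\sqrt\eps-1|\,p\lesssim N\delta\Lambda$, and hence $\int p=1+O(N\delta\Lambda)$. Since $w\le1$, the argument used for regular collisions in Sec.~\ref{sec:tails} gives $\partial_\theta p\lesssim Nh$. The solution therefore exists and obeys Eq.~(\ref{hyp}) with $N\lesssim e^{c_1\theta}$, for some constant $c_1$, as long as $N\le\delta^{-1/10}$.

Furthermore, $|w-1|\lesssim\sum_k\min(1,|x_k|)$, where the sum runs over any three of the four energies, and $\int\min(1,|x|)\,p\lesssim N\delta\Lambda$. Eqs.~(\ref{bern}) thus hold with errors $O(N\delta\Lambda)$, uniformly in $u$ for the first equation and in $L^1$ for the second. The initial condition differs from $A$ by $O(\delta)$ in $L^1$, so Gronwall's lemma gives
\begin{equation}
\sup_u|F-F_*|+\|p^C-e^{-\theta}A\|_1\lesssim\delta\Lambda e^{c_2\theta}
\end{equation}
for another constant $c_2$. Finally, the weight $\sqrt\eps\,p(\eps,0)$ differs from $A$ by a function bounded uniformly in $\delta$. Eq.~(\ref{ringint}) then yields Eq.~(\ref{law3}) for small enough $c'$.

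\subsection{Energy-filtered clouds}

The value $1/2$ reflects the Lorentzian shape of the line. Returning to two dimensions, suppose that a filter prepares the initial distribution $\delta^{-1}P(x/\delta)$. We take $P(y)\lesssim1/(1+y^2)$ to be an even probability density, with Fourier transform $\chi(u)$.

Eqs.~(\ref{red}) and (\ref{logest}) remain valid, with $N(0)$ a constant depending on $P$. Taking $v=1$ in the latter gives $\partial_\theta F=(|F|^2-1)F+O(1/\Lambda)$ on any bounded range of $\theta$. By Gronwall's lemma, at fixed $\theta=\Gamma t$,
\begin{equation}
\label{general}
\lim_{\delta\to0}\frac{1}{\CC}=
\frac{\displaystyle\int_0^\infty e^{-u}\chi\,\big[1-\chi^2+\chi^2e^{-2\theta}\big]^{-1/2}du}{\displaystyle\int_0^\infty e^{-u}\chi\,du}.
\end{equation}

For every such $P$, one has $1-\chi^2\gtrsim\min(u^2,1)$. The numerator is then $\lesssim1+\theta$, so the limiting contrast never decays faster than $1/t$.

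If $P$ has a finite variance $\sigma^2$, then $1-\chi^2\sim\sigma^2u^2$ at small $u$. The range $e^{-\theta}\ll u\ll1$ dominates the numerator, which is asymptotic to $\theta/\sigma$. At large $\Gamma t$, the limiting contrast is therefore
\begin{equation}
\CC(t)\sim\frac{\sigma}{\Gamma t}\int\frac{P(y)\,dy}{1+y^2}.
\end{equation}

\section{Conclusion}

We have solved the kinetic equations for the coherent backscattering of an interacting Bose gas at weak disorder. The height of the peak decays exponentially, but its contrast does not, because the bath broadens on the time scale on which it dephases. The contrast saturates at one half for a plane-wave quench, in two and three dimensions, and decays as $1/t$ for a line of finite variance.

These are statements about the kinetic equations. We have not derived the latter from the Gross--Pitaevskii equation. In particular, the kernel (\ref{kernel}) omits diffusive corrections at small energy transfer \cite{AAK82}, which may cause further dephasing in two dimensions. We have also not determined when the plateau ends. Three-dimensional gases appear best suited to a test, since the error in Eq.~(\ref{law3}) decreases as a power of $k_0\ell$.

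\end{document}
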